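# A short proof of the branch theorems for GGS-groups over primary trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Domenico, Fernández-Alcober and Gavioli proved that, with explicit exceptions, a level-transitive GGS-group $G$ on the $p^n$-adic tree is weakly regular branch over $G''$ and regular branch over $\gamma_3(G)$. They also proved that $G$ is not branch if its defining vector is constant. We give short proofs of both theorems from the definitions. One congruence replaces the main case analysis of the first, and an action by plane rotations replaces the structure theory behind the second. As a further application, we show that $G$ is branch if and only if its defining vector is not constant modulo $p$.

## 1. Introduction

Let $p$ be a prime, $m=p^n$ and $X=\mathbb Z/m\mathbb Z$. We consider automorphisms of the rooted tree of finite words over $X$. Groups act on the right, $g^h=h^{-1}gh$, $[g,h]=g^{-1}g^h$, and longer commutators are left-normed. An automorphism fixing the first level is identified with the tuple, indexed by $X$, of the automorphisms it induces on the subtrees below that level. We write $H^X$ for the group of tuples with entries in $H$.

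Let $a$ be the automorphism that adds $1$ to the first letter of a word. Given a non-zero vector $\mathbf e=(e_1,\dots,e_{m-1})$ of integers modulo $m$, define $b$ recursively by
$$b=(b,a^{e_1},\dots,a^{e_{m-1}}).$$
The *GGS-group* with defining vector $\mathbf e$ is $G=\langle a,b\rangle$. (Our letter $0$ is the last letter $x_m$ of [1].)

The *rigid stabilizer* $\operatorname{rst}_G(\ell)$ is generated by the elements of $G$ that move only descendants of a single vertex of level $\ell$. Suppose that $G$ is transitive on every level. Then $G$ is *weakly branch* if every $\operatorname{rst}_G(\ell)$ is non-trivial, and *branch* if every $\operatorname{rst}_G(\ell)$ has finite index. It is *weakly regular branch over* a subgroup $K\ne1$ of its first level stabilizer if $K^X\le K$. It is *regular branch over* $K$ if in addition $K$ has finite index.

Let $Y=\{i\in X\setminus\{0\}: p\nmid e_i\}$, and let $\langle Y\rangle$ be the subgroup of $X$ that it generates. The sets $\mathcal F(p^n)\supseteq\mathcal E(p^n)\supseteq\mathcal E'(2^n)$ of [1], the last of which occurs only for $p=2$, are as follows:

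- $\mathbf e\in\mathcal F$ if $Y\neq\emptyset$;
- $\mathbf e\in\mathcal E$ if $Y\ne\emptyset$ and the entries $e_i$ with $0\neq i\in\langle Y\rangle$ are all congruent modulo $p$;
- $\mathbf e\in\mathcal E'$ if $p=2$ and $Y=\{m/2\}$.

**Theorem A** ([1, Theorem 1]). *Let $\mathbf e\in\mathcal F$.*

(i) *If $\mathbf e\notin\mathcal E'$, then $G$ is weakly regular branch over $G''$.*

(ii) *If $\mathbf e\notin\mathcal E$, then $G$ is regular branch over $\gamma_3(G)$.*

**Theorem B.** *If $\mathbf e$ is constant modulo $p$, then $G$ is not branch.*

For constant $\mathbf e$, Theorem B is [1, Theorem 2].

### Previous work

Vovkivsky [5] proved that a periodic GGS-group with $\mathbf e\in\mathcal F$ is regular branch over $G''$. For $n=1$, Theorem A(ii) is due to Fernández-Alcober and Zugadi-Reizabal [3], and Theorem B to Fernández-Alcober, Garrido and Uria-Albizuri [2]. For general $n$, the best results and simplest proofs known to me are those of Di Domenico, Fernández-Alcober and Gavioli [1]. Skipper and Thillaisundaram [4] adapted their arguments to trees of growing degree.

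The proof of Theorem A in [1] first conjugates $G$ to normalize $\mathbf e$. It then treats five cases, distinguished by the shape of $Y$ and by the vanishing of certain determinants. Two cases need recursively constructed products of commutators, and one is special to $p=3$.

The proof for constant vectors in [1] uses the abelianization of $G$, obtained from a theorem of Rozhkov. It computes the lower central series of an infinite family of finite quotients of $G$. From this it determines $G/K'$, where $K$ is the normal closure of $ba^{-1}$.

### What is new

1. **A shorter proof of Theorem A (Section 3).** There are two cases, and the argument is the same for all primes. Four of the five cases of [1] are replaced by the single congruence (4), from which the exceptional set $\mathcal E$ is read off.
2. **A shorter proof of [1, Theorem 2], under a weaker hypothesis (Section 4).** It uses two linear forms on $\mathbb C^X$ and an induction on word length.
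3. **The converse of Theorem B (Section 5).** This is a supplement and is not used in the proofs of Theorems A and B.

**Theorem C.** *$G$ is branch if and only if $\mathbf e$ is not constant modulo $p$.*

This answers the two questions left open in the introduction of [1]. It decides which vectors in $\mathcal E$ give branch groups. It also shows that every vector in $\mathcal E'$ gives a branch group, and hence a weakly branch group, when $n\ge2$.

Some ingredients are inherited. Commutators with few non-trivial entries are the standard tool in this subject; see [3]. The double commutator used for $G''$ comes from [1], and Case 1 below condenses a telescoping argument of [1]. For constant vectors, the plane group in Section 4 is an image of the quotient $G/K'$ found in [1, 2]. The induction in that section is the usual length reduction of Grigorchuk and of Gupta and Sidki. No result of these papers is assumed.

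## 2. Notation and first observations

The element $b^r$ is defined by the vector $r\mathbf e$. Hence $b^m=1$, and $b$ has order exactly $m$ if $\mathbf e\in\mathcal F$. Replacing $b$ by $b^r$ with $p\nmid r$ changes neither $G$ nor the hypotheses of the theorems. Each $G/\gamma_j(G)$ is nilpotent and generated by two elements of finite order, so it is finite.

Put $b_i=b^{a^i}$ and $S=\langle b_i:i\in X\rangle$. Since $G=S\langle a\rangle$, the normal subgroup $S$ is the stabilizer of the first level, and also of each vertex on that level. We have $G'\le S\le G^X$. Let $\pi_j\colon S\to G$ be the $j$th projection. Conjugation by $a$ shifts entries by one place. So, writing $\beta_0=b$ and $\beta_i=a^{e_i}$ for $i\ne0$, we have
$$\pi_j(b_i)=\beta_{j-i}.\tag{1}$$

The *support* of an element of $S$ is the set of positions of its non-trivial entries. Conjugation within $S$ preserves supports, and $[g,h]$ is supported on the intersection of the supports of $g$ and $h$. Since powers of $a$ commute, $[b_i^r,b_j^s]$ is supported on $\{i,j\}$. Put
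$$D_j=\langle[b_0,b_j]\rangle^S,\qquad K_j=\ker\pi_j .$$
Then $D_j$ is supported on $\{0,j\}$, and $[D_j,K_j]$ is supported on $\{0\}$.

If $\mathbf e\notin\mathcal F$, then $\pi_0(S)\le\langle a^p,b\rangle$ is intransitive on the first level. So $G$ is intransitive on the second level and is not branch. **From now on, $\mathbf e\in\mathcal F$.** By (1), every $\pi_j$ is then onto. As $a$ is transitive on the first level, induction shows that $G$ is transitive on every level.

For a normal subgroup $H$ of $G$ contained in $S$, put
$$H^*=\{g\in G:(g,1,\dots,1)\in H\}.$$
Conjugating by $S$ shows that $H^*$ is normal in $G$. Conjugating by powers of $a$ shows that any other position gives the same subgroup. In particular, $(H^*)^X\le H$.

Finally, choose $k\in Y$ of least $p$-adic valuation, so that $\langle Y\rangle=\langle k\rangle$. After replacing $b$ by a power, **we assume $e_k=1$**. Then
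$$\mathbf e\in\mathcal E'\iff 2k=0,\qquad\quad \mathbf e\in\mathcal E\iff e_{jk}\equiv1\pmod p\ \text{ whenever } jk\ne0 .$$

## 3. Proof of Theorem A

Both parts assume $2k\ne0$. We prove that
$$G''\le (S'')^*,\qquad\text{and}\qquad \gamma_3(G)\le\gamma_3(S)^*\ \text{ if }\mathbf e\notin\mathcal E.\tag{2}$$
These give the required inclusions $(G'')^X\le G''$ and $\gamma_3(G)^X\le\gamma_3(G)$. Since $\gamma_3(G)$ has finite index and contains $G''$, it will then remain only to check that $G''\neq1$. Put $q=e_{-k}$.

**Case 1: $p\mid q$.** The element $[b_0^r,b_k^s]\in S'$ has entry $[b^r,a^{qs}]$ at $0$, entry $[a^r,b^s]$ at $k$, and trivial entries elsewhere. If one of these two entries lies in $(S')^*$, so does the other. Thus, modulo $(S')^*$,
$$a^r\text{ commutes with }b^s\iff a^{qs}\text{ commutes with }b^r .$$
Applying $(r,s)\mapsto(qs,r)$ a total of $2n$ times takes $(1,1)$ to $(q^n,q^n)$, and $a^{q^n}=1$. So $a$ and $b$ commute modulo $(S')^*$, that is, $G'\times1\times\dots\times1\le S'$. Taking the commutator of this subgroup with itself and with $S$ gives both inclusions in (2).

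**Case 2: $p\nmid q$.** The groups $\pi_0(D_k)$ and $\pi_0(D_{-k})$ are the normal closures in $G$ of $[b,a^q]$ and $[b,a]$, so both equal $G'$. Since $k\ne-k$, the subgroup $[D_k,D_{-k}]$ of $S''$ is supported on $\{0\}$. Hence $G''\le(S'')^*$.

The subgroups $[D_k,K_k]$ and $[D_{-k},K_{-k}]$ of $\gamma_3(S)$ are also supported on $\{0\}$. Hence
$$[G',C]\le\gamma_3(S)^*,\qquad\text{where } C=\pi_0(K_kK_{-k})\trianglelefteq G.\tag{3}$$
It suffices to show that $C\ne G$ forces $\mathbf e\in\mathcal E$.

Put $\lambda=e_{2k}$, so that $\beta_k=a$ and $\beta_{2k}=a^\lambda$. By (1),
$$b_{-k}\,b_0^{-\lambda}\in K_k,\qquad b_{-i-k}\,b_{-2k}^{-e_i}\in K_{-k}\quad(i\ne0).$$
The entries of these elements at $0$ are $\beta_k\beta_0^{-\lambda}$ and $\beta_{i+k}\beta_i^{-\lambda}$. Therefore
$$\beta_{i+k}\equiv\beta_i^{\lambda}\pmod C\qquad\text{for all }i\in X.\tag{4}$$
It follows that $\beta_{jk}\equiv a^{\lambda^{j-1}}\pmod C$ for all $j\ge1$. Taking $j=m$ shows that $a$ generates $G/C$.

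Suppose that $C\ne G$. Then $p$ divides the order of $a$ modulo $C$, so we may compare exponents of $a$ modulo $p$. Taking $j=m+1$ gives $\lambda^m\equiv1\pmod p$, and so $\lambda\equiv1\pmod p$ by Fermat's little theorem. Thus $e_{jk}\equiv\lambda^{j-1}\equiv1\pmod p$ whenever $jk\neq0$, that is, $\mathbf e\in\mathcal E$. This proves (2).

**Non-triviality of $G''$.** We have $[a,b]\ne1$, because $b_0$ and $b_k$ have different entries at $k$. So the support of $g=[b_0,b_k]$ contains $k$. It is a proper subset of $X$, since $m\ge3$. Conjugation by $ab^{-1}$ translates this support by $1$, so $ab^{-1}$ does not commute with $g$.

The normal subgroup $\pi_k(G')$ of $G$ contains $\pi_k(b_0b_k^{-1})=ab^{-1}$. It therefore has cyclic quotient, and so it contains $g$ too. Thus $G'$ has a non-abelian image, and $G''\ne1$. ∎

*Remark.* The proof also recovers the finer statements of [1]. It gives $\gamma_3(S)=\gamma_3(G)^X$ for $\mathbf e\notin\mathcal E$. Case 1 does not use the minimality of $k$, so $S'=(G')^X$ whenever $Y\ne-Y$.

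## 4. Proof of Theorem B

By our normalization, $e_i\equiv1\pmod p$ for all $i$. Let $\zeta\in\mathbb C$ be a primitive $p$th root of unity. The free product $F=\langle a,b\mid a^m,b^m\rangle$ acts on $\mathbb C$, with the generators acting as the rotations
$$z\cdot a=\zeta z,\qquad z\cdot b=\zeta z+1 .$$

**Step 1: this action factors through $G$.** In this step we read $b_i$ and $\beta_j$ as elements of $F$. Imitating the action on the tree, let $F$ act on $\mathbb C^X$ by
$$(v\cdot a)_j=v_{j-1},\qquad (v\cdot b)_j=v_j\cdot\beta_j .$$
Then $b_i$ acts on the $j$th coordinate as $\beta_{j-i}$. If $\delta_i$ denotes the $i$th standard basis vector, this says
$$v\cdot b_i=\zeta v+\delta_i.\tag{5}$$
The surjection $L\colon\mathbb C^X\to\mathbb C$ given by $L(v)=\sum_j\zeta^jv_j$ satisfies $L(v\cdot a)=\zeta L(v)$ and $L(v\cdot b)=\zeta L(v)+1$. So $L$ is $F$-equivariant, and an element acting trivially on $\mathbb C^X$ acts trivially on $\mathbb C$.

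Let $w\in F$ be trivial in $G$. We show that $w$ acts trivially on $\mathbb C$, by induction on the number $\ell$ of $b$-syllables in its reduced form. Since $w$ fixes the first level of the tree, its exponent sum in $a$ is $0$ modulo $m$. Hence
$$w=b_{i_1}^{r_1}\cdots b_{i_\ell}^{r_\ell},$$
where consecutive indices are distinct and no exponent is divisible by $m$. If $\ell=0$, there is nothing to prove. The case $\ell=1$ cannot occur, since $b$ has order $m$ in $G$.

If $\ell\ge2$, then $w$ acts on the $j$th coordinate of $\mathbb C^X$ as
$$w_j=\beta_{j-i_1}^{r_1}\cdots\beta_{j-i_\ell}^{r_\ell}.$$
By (1), $w_j$ is trivial in $G$. It has fewer than $\ell$ $b$-syllables, because $i_1\ne i_2$. By induction every $w_j$ acts trivially on $\mathbb C$. So $w$ acts trivially on $\mathbb C^X$, and hence on $\mathbb C$.

**Step 2: $\operatorname{rst}_G(1)$ has infinite index.** By Step 1, the group $S\le G^X$ acts coordinatewise on $\mathbb C^X$. By (5), it preserves the affine hyperplane
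$$\sum_jv_j=\frac1{1-\zeta}.$$
On this hyperplane, $v_0$ takes every complex value and is determined by the other coordinates. So if $(g,1,\dots,1)\in S$, then $g$ acts trivially on $\mathbb C$. In other words, $\pi_0(\operatorname{rst}_G(1))$ acts trivially on $\mathbb C$.

But $\pi_0(S)=G$ contains $a^{-1}b$, which acts as the translation $z\mapsto z+1$ of infinite order. Hence $\operatorname{rst}_G(1)$ has infinite index in $S$, and $G$ is not branch. ∎

This completes the proofs of both main theorems of [1].

## 5. Supplement: proof of Theorem C

By Theorems A and B, it remains to show that $G$ is branch when $\mathbf e\in\mathcal E$ is not constant modulo $p$. In that case $\langle k\rangle\ne X$, so $p\mid e_1$.

Put $R=S^*$. *It suffices to show that $G/R$ is nilpotent.* Indeed, suppose that $\gamma_{c+1}(G)\le R$. Taking repeated commutators with $S$ gives $\gamma_{c+j}(G)^X\le\gamma_j(S)\le\gamma_j(G)$ for all $j\ge1$. By induction on $\ell$, the group $G$ then contains $\gamma_{c\ell+1}(G)^{X^\ell}$, acting on the subtrees below level $\ell$. This subgroup lies in $\operatorname{rst}_G(\ell)$. It has finite index in $G^{X^\ell}$, which contains the $\ell$th level stabilizer of $G$. So $G$ is branch.

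Let $R=Z_0\le Z_1\le\cdots$ be the preimages in $G$ of the terms of the upper central series of $G/R$. We will use the identity
$$[b,a,b]=[b_0^{-1}b_1,b_0]=[b_1,b_0].\tag{6}$$

### The case $2k\ne0$

Case 2 of Section 3 applies. By (3) we have $[G',C]\le R$, and by (4) with $i=0$ the element $b$ generates $G/C$.

Put $s=b_{-1}b_{-k}^{-e_1}$. Then $s\in K_0$ and $s^a\in K_1$. The element (6) is supported on $\{0,1\}$, so
$$[b,a,b,s,s^a]=1 .$$
Modulo $C$, both $s$ and $s^a$ equal $b^{1-e_1}$, so each generates $G/C$.

Suppose that $x\in G'$, that $g$ generates $G/C$, and that $[x,g]\in Z_i$. Then $x$ commutes with both $C$ and $g$ modulo $Z_i$, so $x\in Z_{i+1}$. Applying this with $g=s^a$, $s$ and $b$ in turn gives $[b,a]\in Z_3$. Hence $G/R$ is nilpotent.

### The case $2k=0$

Now $p=2$, $m\ge4$, and $e_j$ is even for all $j$ in $J=X\setminus\{0,k\}$. Let $w$ be a word in the derived subgroup of the free group of rank two. Then $w(b_0,b_k)$ has entry $w(b,a)$ at $0$, entry $w(a,b)$ at $k$, and trivial entries elsewhere. Hence
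$$w(a,b)\in R\iff w(b,a)\in R.\tag{7}$$

If $e_j=0$ for all $j\in J$, then $b_0$ and $b_1$ have disjoint supports. So $[b,a,b]=1$ by (6), and $[a,b,a]\in R$ by (7). Then $G/R$ has class at most $2$. We may therefore assume that $e_j\ne0$ for some $j\in J$.

For each $j\in J$, formula (1) gives
$$b_k\,b_{j+k}^{-e_{j+k}}\in K_j,\qquad b_0\,b_{j+k}^{-e_j}\in K_j,\qquad b_j\,b_k^{-e_{-j}}\in K_0.\tag{8}$$
At position $0$, the first element has an odd power of $a$, and the second has an element of $b\langle a\rangle$. Thus $\pi_0(K_j)=G$. Since $[D_j,K_j]$ is supported on $\{0\}$, it follows that $[b,a^{e_{-j}}]\in Z_1$.

As $J=-J$, we have $[b,a^{e_j}]\in Z_1$ for all $j\in J$. Applying (7) to the commutators of this element with $a$ and $b$ gives $[a,b^{e_j}]\in Z_1$. Hence
$$a^{e_j},\,b^{e_j}\in Z_2\qquad(j\in J).$$
In particular $Z_2$ contains $a^k$, the unique involution of $\langle a\rangle$.

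We show that $\bar G=G/Z_2$ is a finite $2$-group, using bars for images in $\bar G$. Fix $j\in J$, and put $x=\bar b_0$ and $y=\bar b_j$. The last two elements of (8) map to $x$ and $y$. So $x\in\bar K_j$, $y\in\bar K_0$, and $\bar D_j\le\bar K_j\cap\bar K_0$. Considering supports gives $[D_j,K_j,K_0]=1$. Therefore $\bar D_j$ is nilpotent of class at most $2$, and its abelianization $M$, written additively as an $\bar S$-module, satisfies
$$M(x-1)(y-1)=0.$$

The module $M$ is generated by the class $u$ of $[x,y]$. Expanding $[x^m,y]=[x,y^m]=1$ gives
$$u(1+x+\dots+x^{m-1})=0=u(1+y+\dots+y^{m-1}).$$
The first equation shows that $mu\in M(x-1)$, so $y$ fixes $mu$. The second then gives $m^2u=0$. Thus the nilpotent group $\bar D_j$ has abelianization of exponent dividing $m^2$, and so it is a $2$-group.

Since $\bar b_{i+k}=\bar b_i$, the group $\bar S'$ is the product of the conjugates of the $\bar D_j$, for $j\in J$, by powers of $\bar a$. These are finitely many normal nilpotent $2$-subgroups of $\bar S$. By Fitting's theorem, which says that a product of two normal nilpotent subgroups is nilpotent, $\bar S'$ is a nilpotent $2$-group. Its index in $\bar G$ divides $m^{m+1}$, so it is finitely generated and therefore finite. Hence $G/Z_2$ is a finite $2$-group, and $G/R$ is nilpotent. ∎
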